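# Exact ground states of the nonlinear Schrödinger hierarchy: crystals, quasicrystals, and persistence without integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without an ansatz, the ground states of every Hamiltonian of the defocusing nonlinear Schrödinger hierarchy that is bounded below, for any differential order and any number of components. An exact sum rule writes the energy per length as an explicit constant plus two nonnegative terms. For a model of order $2n$, the minimizers form one isospectral manifold with at most $n$ gaps. Every finite-gap spectrum arises in this way, so quasicrystalline ground states occur from the sixth order on. For scalar fourth-order models, we also prove that the crystal remains the unique ground state, up to symmetries, on an open set of non-integrable couplings.

## I. Introduction

A condensate can crystallize when its energy contains a negative gradient term stabilized by higher derivatives. Such functionals describe Fulde–Ferrell–Larkin–Ovchinnikov superconductors [2] and inhomogeneous chiral condensates [3]. Takahashi [1] studied an integrable example, $c_3I_3+c_5I_5$, built from conserved quantities of the nonlinear Schrödinger (NLS) equation, and constructed solitons and quasiparticle states on its elliptic background. That background was selected by comparing two trial states, under the assumption that solutions of higher genus cost more energy. Reference [1] also points out that integrability requires terms with no evident physical origin.

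Finite-gap potentials have long been known to be critical points of conserved functionals [4]. Elliptic NLS waves are *local* minimizers of suitable combinations [5,6], and the optimality of the elliptic crystal has been tested numerically [7]. Global results exist for different problems: KdV multisolitons [8], Peierls models [9], and focusing condensates of minimal intensity [10]. For real scalar second-order variational problems, the existence of a periodic minimizer is known [11]. Recent work on periodic and finite-gap backgrounds treats the dynamics of localized perturbations [12]. We know of no classification of the ground states of the NLS hierarchy.

In this paper we give that classification for all orders and for matrix-valued fields. We then show that every finite-gap background is a ground state of some model, and that the fourth-order crystals survive the loss of integrability.

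Several tools are borrowed. The form of the sum rule follows Killip and Simon and its polynomial extensions [13]. The identities for averaged Weyl functions follow Johnson, Moser, Kotani and Simon [14]. Variational problems that select finitely many spectral intervals appear in Ref. [15].

Section II states the results. Section III derives the sum rule, and Sec. IV identifies the minimizers. Section V treats prescribed spectra and densities, and Sec. VI treats non-integrable models. Section VII gives a summary. The appendices contain auxiliary proofs.

## II. Summary of Main Result

### A. The models

Let $\psi(x)$ be a complex $p\times q$ matrix with $p\le q$, and put $\tau=p^{-1}\operatorname{tr}$. The case $p=1$ is the Manakov system, and $p=q=1$ is the scalar one.

A *field* is a smooth $\psi$ that is bounded together with each of its derivatives. We write $\langle\cdot\rangle$ for the limit of averages over $[-L,L]$, along a sequence $L\to\infty$ for which every continuous function of the translates of $\psi$ has a limiting average. Such sequences exist by compactness, and the results hold for each of them. For periodic fields this is the cell average.

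The conserved quantities per length are
$$
I_j=\langle\tau(\psi s_j)\rangle,\qquad s_1=\psi^\dagger,\qquad s_{j+1}=i\partial_xs_j+\sum_{a+b=j}s_a\psi s_b. \tag{2.1}
$$
In the scalar case, with $\rho=|\psi|^2$ and $\mathsf j=\operatorname{Im}\bar\psi\psi_x$,
$$
I_1=\langle\rho\rangle,\quad I_2=\langle\mathsf j\rangle,\quad I_3=\langle|\psi_x|^2+\rho^2\rangle,\quad I_5=\langle|\psi_{xx}|^2+6\rho|\psi_x|^2+\rho_x^2+2\rho^3\rangle .
$$
For $n\ge1$ and real $c_j$ with $c_{2n+1}>0$, define
$$
\mathcal E=\sum_{j=1}^{2n+1}c_jI_j,\qquad P(\lambda)=\sum_{j=1}^{2n+1}c_j(2\lambda)^{j-1}. \tag{2.2}
$$
The chemical potential is $\mu=-c_1$. If $P$ had odd degree or a negative leading coefficient, plane waves would make $\mathcal E$ unbounded below.

### B. Finite-gap manifolds

Consider the Bogoliubov–de Gennes (BdG) equation for $f=(u,v)^T$:
$$
\begin{pmatrix}-i\partial_x&\psi\\ \psi^\dagger&i\partial_x\end{pmatrix}f=\lambda f
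\quad\Longleftrightarrow\quad f_x=Uf,\quad U=i\begin{pmatrix}\lambda&-\psi\\ \psi^\dagger&-\lambda\end{pmatrix}. \tag{2.3}
$$
Our $\lambda$ has the opposite sign to that of Ref. [1]. For $\operatorname{Im}\lambda>0$, the solutions square integrable at $+\infty$ satisfy $v=su$, and those square integrable at $-\infty$ satisfy $u=rv$. These Weyl functions define
$$
S=\begin{pmatrix}0&r\\ s&0\end{pmatrix},\qquad \mathcal M(x,\lambda)=(1+S)(1-S)^{-1}. \tag{2.4}
$$

Given $a_1<b_1<\dots<a_N<b_N$, set
$$
G=\bigcup_j(a_j,b_j),\qquad \Sigma=\mathbb R\setminus G,\qquad R=\prod_j(\lambda-a_j)(\lambda-b_j),
$$
with $\sqrt R\sim\lambda^N$ in the upper half plane.

For $p=q$, let $\mathcal G$ be the set of continuous $\psi$ for which $\sqrt R\,\mathcal M$ is, at each $x$, a polynomial in $\lambda$ with Hermitian coefficients. For $p=q=1$, this is the classical $N$-dimensional torus of potentials with spectrum $\Sigma$, given by theta functions of genus $N-1$ [17]. In particular, $\mathcal G$ is nonempty for every $p$.

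For $p<q$, let $\mathcal G$ consist of the products $\psi_0(x)\Xi$. Here $\psi_0$ belongs to the $p\times p$ manifold, and $\Xi$ is a constant $p\times q$ matrix with $\Xi\Xi^\dagger=1$. For $N=0$, $\mathcal G=\{0\}$.

### C. Ground states

For a real polynomial $Q$, put
$$
\Omega=Q\sqrt R,\qquad W(t)=-\int_{-\infty}^t\operatorname{Im}\Omega(t'+i0)\,dt' .
$$
We call $(Q,R)$ *admissible* for $P$ if
$$
\Omega-P\to0\ \ (\lambda\to\infty),\qquad \Omega\ge0\ \text{and}\ W=0\ \text{on }\Sigma,\qquad W\ge0\ \text{on }G. \tag{2.5}
$$
The mean distance of a field from $\mathcal G$ is $\Delta(\psi)=\langle d(\psi(\cdot+x),\mathcal G)\rangle$, where
$$
d(\psi,\phi)=\sum_{l\ge1}2^{-l}\min\Big(1,\sup_{|x|\le l}\|\psi-\phi\|\Big).
$$

**Theorem 1.** *Let $n$, $p\le q$, and the couplings in Eq. (2.2) be arbitrary.*

*(a) There is an admissible pair, and it has $N\le n$.*

*(b) For any admissible pair and any field,*
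$$
\boxed{\ \mathcal E=e_0+\frac2\pi\int_\Sigma\Omega\,d\gamma+\frac2\pi\int_GW\,d\nu,\qquad e_0=-\frac2\pi\int W\,dt,\ } \tag{2.6}
$$
*where $\gamma$ and $\nu$ are positive measures. Hence $\mathcal E\ge e_0$.*

*(c) The set $\mathcal G$ is compact, and its members are fields with $\mathcal E=e_0$.*

*(d) If $\mathcal E(\psi_l)\to e_0$ for any sequence of fields, then $\Delta(\psi_l)\to0$.*

Thus $\Sigma$ is unique, and a periodic or almost periodic field is a minimizer exactly when it belongs to $\mathcal G$. In particular, every Manakov ground state is a scalar finite-gap potential times a constant spinor.

The measures are defined in Sec. III. Physically, $\gamma$ is the Lyapunov exponent and $\nu/\pi$ is the density of states, both per channel. Equation (2.6) assigns a cost to backscattering in the bands and to states in the gaps. For $p=1$, a bound state at energy $t$ costs $2W(t)$. For the ordinary NLS energy, $\Omega=4\lambda\sqrt{\lambda^2-\bar\rho}$, and this gives the familiar dark-soliton energy $\frac83(\bar\rho-t^2)^{3/2}$.

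### D. Which backgrounds occur

**Theorem 2.** *(a) Every set $\Sigma$ with $N\ge1$ gaps is the ground-state spectrum of a model with $n=N$.*

*(b) Some scalar models with $n=3$ have no ground state that is periodic, even up to a phase.*

*(c) In every model, the ground-state density $\bar\rho=I_1$ is a continuous function of $\mu$ and takes every value in $[0,\infty)$.*

By part (c), Theorem 1 also solves the problem at fixed density, and phase separation never occurs.

There is a dynamical consequence, because all flows of the hierarchy conserve $\mathcal E$. Given $\Sigma$ and $\varepsilon>0$, take the model of part (a). Then there is $\delta>0$ such that every smooth periodic solution of any flow with $\mathcal E<e_0+\delta$ satisfies $\Delta(\psi(t))<\varepsilon$ at all times. The number $\delta$ does not depend on the period.

### E. Example: the model of Ref. [1]

Take $\mathcal E=c_3I_3+c_5I_5$ at fixed $\bar\rho>0$, with $c_3<0<c_5$. Appendix B evaluates Theorem 1 for all $p\le q$. For $\bar\rho\ge5|c_3|/(18c_5)$, the ground states are the constant fields. Below that density they are exactly
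$$
\psi=U_1\operatorname{diag}\big(\phi(x-x_1),\dots,\phi(x-x_p)\big)\,\Xi,\qquad \phi=\sqrt m\,\alpha\operatorname{sn}(\alpha x|m), \tag{2.7}
$$
where $U_1$ is constant and unitary and the shifts $x_i$ are independent. The scalar case is the state assumed in Ref. [1].

### F. Non-integrable models

For a scalar field and $g\in\mathbb R^8$, consider the energy density
$$
h_g=|\psi_{xx}|^2+g_1\rho|\psi_x|^2+g_2\rho_x^2+g_3\rho^3+g_4\rho\,\mathsf j+g_5|\psi_x|^2+g_6\rho^2+g_7\mathsf j+g_8\rho . \tag{2.8}
$$
The points $g^*=(6,1,2,0,c_3,c_3,c_2,c_1)$ are integrable. Call $\psi\in H^2_{\rm loc}$ *minimal* if no compactly supported change lowers its energy. This notion also detects isolated defects, which do not affect the energy per length.

**Theorem 3.** *Suppose the admissible pair of $g^*$ has two gaps. For every $g$ in a neighborhood of $g^*$, the minimal configurations are exactly $e^{i\theta}\phi_g(x-x_0)$, where*
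$$
\phi_g(x+\ell_g)=e^{i\vartheta_g}\phi_g(x)
$$
*and $|\phi_g|$ is nonconstant. They minimize $\langle h_g\rangle$ among all fields, and they are the only minimizers that are periodic up to a phase. If $c_2=g_4=g_7=0$, then $\phi_g$ can be chosen real and periodic.*

This covers every crystal (2.7) with $p=q=1$. After a gauge transformation that removes $c_4$, it also covers every twisted-kink crystal of Ref. [1].

## III. Weyl functions and the sum rule

### A. Basic properties

Write $\lambda=t+i\eta$ with $\eta>0$. For continuous $\psi$, the Weyl functions exist and are analytic in $\lambda$ [16]. The identity
$$
\partial_x(|u|^2-|v|^2)=-2\eta|f|^2
$$
makes them strict contractions. It also shows that the Weyl balls of an interval of length $L$ have radius at most $e^{-\eta L}$, independently of $\psi$.

Therefore $s$ and $r$ depend continuously on $\psi$ in the metric $d$. For a field, compactness gives $\sup_x\|S\|<1$, locally uniformly in $\lambda$. Moreover, $\mathcal M$ has positive Hermitian part, and so does its upper left block $F=(1+rs)(1-rs)^{-1}$.

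Equation (2.3) gives
$$
s_x=-2i\lambda s+i\psi^\dagger+is\psi s,\qquad r_x=2i\lambda r-i\psi-ir\psi^\dagger r. \tag{3.1}
$$
Integrating over a unit interval shows that $s,r\to0$ as $\lambda\to i\infty$. For a field we have
$$
s(x)=-i\int_x^\infty e^{2i\lambda(y-x)}(\psi^\dagger+s\psi s)\,dy ,
$$
and the right side is a contraction map for large $\eta$. Comparing with truncated series gives, uniformly in $x$,
$$
s\sim\sum_js_j(2\lambda)^{-j},\qquad r\sim\sum_js_j^\dagger(2\lambda)^{-j}. \tag{3.2}
$$

### B. The quasimomentum

Define $k(\lambda)=\lambda-\langle\tau(\psi s)\rangle$. Put $X=1-s^\dagger s$, $\tilde X=1-rr^\dagger$ and $Z=1-rs$. From Eq. (3.1),
$$
X_x=-4\eta s^\dagger s+iX\psi s-is^\dagger\psi^\dagger X,\qquad Z_x=iZ\psi s-ir\psi^\dagger Z .
$$
Also, $r^\dagger$ obeys the equation for $s$ with $\lambda$ replaced by $\bar\lambda$. Cyclicity of the trace then gives
$$
\begin{aligned}
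\partial_x\log\det X&=-4\eta\operatorname{tr}(X^{-1}-1)-2\operatorname{Im}\operatorname{tr}\psi s,\\
\partial_x\log\det\tilde X&=4\eta\operatorname{tr}(\tilde X^{-1}-1)+2\operatorname{Im}\operatorname{tr}r\psi^\dagger,\\
\partial_x\operatorname{tr}\log Z&=i\operatorname{tr}(\psi s-r\psi^\dagger),\\
\partial_x\operatorname{tr}(Z^{-1}r\,\partial_\lambda s)&=-i\operatorname{tr}(\psi\,\partial_\lambda s)-2i\operatorname{tr}(Z^{-1}-1).
\end{aligned}
$$
Each left side is the derivative of a bounded function and has zero mean. The third line and Eq. (3.2) show that the $I_j$ are real. The four lines together yield
$$
\frac{\operatorname{Im}k}{\eta}=\langle\tau(2X^{-1}-1)\rangle=\langle\tau(2\tilde X^{-1}-1)\rangle\ge1,\qquad k'=\langle\tau F\rangle. \tag{3.3}
$$

Expand these expressions in geometric series. Hölder's inequality for traces gives
$$
2|\operatorname{tr}(rs)^l|\le\operatorname{tr}(s^\dagger s)^l+\operatorname{tr}(rr^\dagger)^l .
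$$
Keeping only the term $l=1$, we obtain, in the Hilbert–Schmidt norm,
$$
\frac{\operatorname{Im}k}{\eta}-\operatorname{Re}k'\ \ge\ \frac1p\big\langle\|s-r^\dagger\|_2^2\big\rangle . \tag{3.4}
$$

By Eq. (3.3), $\operatorname{Im}(k-\lambda)$ and $\operatorname{Re}k'$ are nonnegative harmonic functions. We define $\gamma$ and $\nu$ as their boundary measures. Both lower bounds in Eq. (2.6) come from this positivity.

### C. Proof of Theorem 1(b)

The Hamburger–Nevanlinna theorem [18] says that a Herglotz function with a real asymptotic expansion in negative powers at $i\infty$ is the Cauchy transform of a measure with the corresponding moments. Hence
$$
k=\lambda+\frac1\pi\int\frac{d\gamma(t)}{t-\lambda},\qquad I_j=\frac{2^j}{\pi}\int t^{j-1}d\gamma,\qquad \mathcal E=\frac2\pi\int P\,d\gamma. \tag{3.5}
$$

Put $\Phi(\lambda)=\pi^{-1}\int W(t)(t-\lambda)^{-1}dt$. By Eq. (2.5) and Cauchy's formula, $\Phi'=P-\Omega$. This function is bounded and continuous on the closed upper half plane. Fubini's theorem gives
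$$
\int W(t)\operatorname{Re}k'(t+i\eta)\,dt=\int W\,dt+\int\operatorname{Re}\Phi'(t+i\eta)\,d\gamma(t).
$$
Letting $\eta\to0$, we find
$$
\int W\,d\nu=\int W\,dt+\int(P-\operatorname{Re}\Omega)\,d\gamma .
$$
Since $\operatorname{Re}\Omega=0$ on $G$, this is Eq. (2.6). Part (a) is proved in Appendix A.

## IV. Identification of the ground states

### A. Proof of Theorem 1(c)

Multiplication by $\Xi$ does not change the $I_j$, so let $p=q$. Put $\sigma_3=\operatorname{diag}(1_p,-1_p)$. The matrix $Y=\mathcal M\sigma_3$ acts as $+1$ on $(1,s)^T$ and as $-1$ on $(r,1)^T$. Thus
$$
Y^2=1,\qquad Y_x=[U,Y]. \tag{4.1}
$$

For $\psi\in\mathcal G$, the polynomial $A=\sqrt R\,\mathcal M$ is monic of degree $N$. Let $\xi$ be a unit vector. On the bands, $\xi^\dagger A\xi/\sqrt R\ge0$, while $\sqrt R$ alternates in sign. So $\xi^\dagger A\xi$ has one zero in each closed gap, and the coefficients of $A$ are bounded in terms of $\Sigma$ alone.

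By Eq. (4.1), $\psi$ is the upper right block of the coefficient of $\lambda^{N-1}$ in $A$. The coefficients therefore solve an autonomous polynomial differential equation, and all derivatives of $\psi$ are uniformly bounded. Continuity of $\mathcal M$ shows that $\mathcal G$ is closed, hence compact.

By Eq. (3.3), $k'=\Pi/\sqrt R$ with a real monic polynomial $\Pi$ of degree $N$. Thus $\nu(G)=0$.

In the interior of a band, $\mathcal M$ is nonnegative, and both $\mathcal M$ and $\mathcal M^{-1}=\sigma_3\mathcal M\sigma_3$ are bounded uniformly in $x$. Hence $\|S\|$ stays uniformly below $1$ near each such point. Equation (3.3) gives $\operatorname{Im}k=O(\eta)$ there, so $\gamma$ vanishes in the interior of $\Sigma$. Since $\Omega=0$ at the band edges, Eq. (2.6) gives $\mathcal E=e_0$.

### B. Limit of a minimizing sequence

We now prove part (d). Let $\mathcal E(\psi_l)\to e_0$. Apply parts (a) and (b) to $P-\delta(1+4\lambda^2)$ with small $\delta>0$. This shows that $I_1+I_3$ is bounded along the sequence.

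The mean of $\psi_l$ defines a translation-invariant probability measure $\mathbb P_l$ on continuous functions, namely the law of a random translate. The bound on $I_1+I_3$ controls local $H^1$ norms, so these measures are tight. Also, $|k_l-\lambda|\le I_1/(2\eta)$.

Pass to a subsequence with $\mathbb P_l\to\mathbb P$ and $k_l\to k$. The boundary measures then converge vaguely, and Eq. (2.6) gives
$$
\int_\Sigma\Omega\,d\gamma=\int_GW\,d\nu=0
$$
for the limits. It suffices to show that $\mathbb P(\mathcal G)=1$.

The measure $\nu$ has no atom. An atom would give $\partial_\eta\operatorname{Im}k\ge c/\eta$ above it, which contradicts $\operatorname{Im}k\ge0$. Since $W$ has finitely many zeros in $G$, we conclude that $\nu(G)=0$.

Apart from finitely many points of $\Sigma$, the function $k$ continues analytically across $\Sigma$ with real values. There the left side of Eq. (3.4) tends to zero as $\eta\to0$.

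By continuity of the Weyl functions and Fatou's lemma, Eq. (3.4) holds with the expectation under $\mathbb P$, and $\mathbb E\operatorname{Re}\tau F\le\operatorname{Re}k'$. Integrate these inequalities in $t$ and let $\eta\to0$. For $\mathbb P$-almost every $\psi$ and every rational $x$, we obtain:

1. $s=r^\dagger$ almost everywhere on $\Sigma$.
2. The boundary measure of $\operatorname{Re}F$ vanishes on $G$. Hence $F$ is analytic across $G$ and anti-Hermitian there.

If $N=0$, the first property makes $s$ both analytic and antianalytic. Then $s=0$ and $\psi=0$. From now on, $N\ge1$.

### C. Reduction to a square matrix

Fix $t\in G$ at which $s$ and $r$ have boundary values for $x=0$. The boundary values then exist for all $x$ and obey Eq. (3.1).

By property 2 and continuity in $x$, the product $rs=(F-1)(F+1)^{-1}$ is unitary. The matrix $Z=2(1+F)^{-1}$ is invertible at $x=0$, and its linear equation keeps it invertible.

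Since $s$ and $r$ are contractions, $s$ and $r^\dagger$ must be isometries with a common $p$-dimensional range $\mathcal L(x)$. The difference $B=s-r^\dagger$ satisfies $rB=-Z$, so it has the same range. Moreover,
$$
B_x=-2itB+is\psi B+iB\psi r^\dagger .
$$
Every term on the right has range in $\mathcal L(x)$. Hence $\mathcal L$ is independent of $x$.

Equation (3.1) now shows that the range of $\psi^\dagger$ lies in $\mathcal L$. Thus $\psi=\psi_0\Xi$, and the square matrix $\psi_0$ inherits properties 1 and 2.

### D. Polynomial structure

Let $p=q$, and put $m_\xi=\xi^\dagger\mathcal M\xi$ for a unit vector $\xi$. This function has positive real part and tends to $1$ at $i\infty$. By property 1, its argument is zero almost everywhere on $\Sigma$.

Since $\operatorname{tr}\mathcal M=2\operatorname{tr}F$, property 2 makes $im_\xi$ real and analytic on each gap. As a nonconstant Herglotz function, it is increasing there. So for some $\mu_j\in[a_j,b_j]$,
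$$
\arg m_\xi=\tfrac\pi2\ \text{ on }(a_j,\mu_j),\qquad \arg m_\xi=-\tfrac\pi2\ \text{ on }(\mu_j,b_j).
$$
The bounded harmonic function $\arg m_\xi$ is determined by these boundary values. Therefore
$$
m_\xi=\frac{\prod_j(\lambda-\mu_j)}{\sqrt R}.
$$
By polarization, $\sqrt R\,\mathcal M$ is a Hermitian polynomial of degree $N$ at rational $x$, and by continuity at all $x$. Hence $\psi\in\mathcal G$. This completes the proof of Theorem 1. ∎

## V. Prescribed spectrum and prescribed density

We prove Theorem 2.

**(a)** The $N$ linear conditions
$$
\int_{a_j}^{b_j}Q\sqrt{|R|}\,dt=0 \tag{5.1}
$$
have a nonzero real solution of degree at most $N$. It changes sign in every gap. It therefore has exactly one simple zero in each gap and no others, and we can take it monic.

Both $Q$ and $\sqrt R$ alternate in sign from band to band, so $\Omega\ge0$ on $\Sigma$. By Eq. (5.1), $W=0$ on $\Sigma$. In each gap, $W$ has one critical point and is positive just to the left of $b_j$. Hence $W>0$ on $G$. The pair is admissible for the polynomial part $P$ of $\Omega$, which has degree $2N$.

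The same count shows that any admissible pair with $N=n$ has this form, up to a positive factor.

**(b)** In Sec. IV A, $\operatorname{Im}k$ vanishes at both ends of each gap. This gives $\int_{a_j}^{b_j}\Pi/\sqrt{|R|}\,dt=0$, which determines $\Pi$. All members of $\mathcal G$ thus share one function $k$.

Let $\kappa_j$ be the constant value of $\operatorname{Re}k$ on the $j$th gap. If a scalar field has period $L$ up to a phase, Floquet theory gives $\kappa_{j+1}-\kappa_j\in\pi\mathbb Z/L$.

The $\kappa_j$ depend continuously on the gap edges and approach the gap centers as the gaps shrink. We can therefore choose three gaps for which $(\kappa_3-\kappa_2)/(\kappa_2-\kappa_1)$ is irrational. Now apply part (a) and Theorem 1.

**(c)** Since they share $k$, all members of $\mathcal G$ have the same density $\bar\rho(\mu)$. Its negative is a supergradient of the finite concave function $e_0(\mu)$, so it is locally bounded.

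If $\mu_l\to\mu$, ground states at $\mu_l$ therefore form a minimizing sequence at $\mu$. Their limiting laws are supported on $\mathcal G$. The bound on $I_3$ controls the fourth moment of $\psi$, so $\bar\rho(\mu_l)\to\bar\rho(\mu)$.

Finally, $\bar\rho=0$ when $P\ge0$. Constant trial fields of arbitrarily large density show that $\bar\rho\to\infty$ as $\mu\to\infty$. ∎

## VI. Persistence without integrability

We prove Theorem 3. At $g^*$, the torus $\mathcal G$ consists of the translates and phase rotations of one elliptic potential $\phi$. It satisfies $\phi(x+\ell)=e^{i\vartheta}\phi(x)$, and $|\phi|$ is nonconstant [1,17]. By Sec. V, $Q$ has one simple zero $\lambda_i$ in each of the two gaps, and $W(\lambda_i)>0$.

### A. Minimal configurations

For $g$ near $g^*$, every solution of the Euler–Lagrange equation on $\mathbb R$ has uniformly bounded derivatives (Appendix C). Local limits of minimizers on growing rings are minimal, so minimal configurations exist. Limits of minimal configurations are also minimal, including when $g$ varies.

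Let $e_g=\inf\langle h_g\rangle$. Cutting and gluing fields on a long interval costs a bounded energy. Hence the infimum may be taken over periodic fields, and every minimal configuration has $\langle h_g\rangle=e_g$. The uniform bounds then make $e_g$ continuous in $g$.

Conversely, a minimizer that is periodic up to a phase is minimal. Otherwise a favorable local change could be repeated periodically.

Regard $\psi$ as a vector in $\mathbb R^2$. The Euler–Lagrange equation is a Hamiltonian system on $\mathbb R^8$, with momenta
$$
\pi_2=\frac{\partial h_g}{\partial\psi_{xx}},\qquad \pi_1=\frac{\partial h_g}{\partial\psi_x}-\partial_x\pi_2 .
$$
Its first integrals include
$$
\mathcal H=\pi_1\cdot\psi_x+\pi_2\cdot\psi_{xx}-h_g,\qquad J=\pi_1\cdot i\psi+\pi_2\cdot i\psi_x .
$$
The derivatives at $\epsilon=0$ of the mean energies of $e^{i\epsilon x}\psi(x)$ and $\psi((1+\epsilon)x)$ are $J$ and $\mathcal H+\langle h_g\rangle$. Every minimal configuration therefore has
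$$
J=0,\qquad\mathcal H=-e_g. \tag{6.1}
$$

### B. Absence of defects at $g^*$

Let $\psi$ be minimal at $g^*$. We show that $\psi\in\mathcal G$. By Theorem 1(d), there are $y_l\to-\infty$ and $x_l\to+\infty$ at which its translates approach $\mathcal G$. The uniform bounds extend this convergence to all derivatives.

Let $\mathcal V$ be the polynomial part of the large-$\lambda$ expansion of $PY$. Up to a constant factor, this is the time part of the Lax pair [1,19]. It is traceless and polynomial in $\psi$ and its derivatives, and $\mathcal V\sigma_3$ has Hermitian coefficients. The Euler–Lagrange equation is
$$
\mathcal V_x=[U,\mathcal V].
$$

On $\mathcal G$ we have $\mathcal V=\Omega Y$, because $\Omega Y$ is a polynomial and $(\Omega-P)Y\to0$. Since $\mathcal V^2$ is independent of $x$, the limits above give $\mathcal V^2=\Omega^2$ for $\psi$ as well.

The bounded matrix $\mathcal V$ maps solutions of Eq. (2.3) to solutions, so it preserves both Weyl solutions. Hence $\mathcal V=\Omega Y$ for $\psi$, the sign being fixed at large $\lambda$. Thus $Q\sqrt R\,\mathcal M$ is a Hermitian polynomial.

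It remains to exclude poles of $\mathcal M$ at $\lambda_1$ and $\lambda_2$. Such a pole would be an atom of $\nu_x$, the boundary measure of $\operatorname{Re}F(x,\cdot)$.

Put $D=x_l-y_l$. Choose $\beta,\epsilon=O(1/D)$ and constants $\theta,x_0$ so that
$$
\zeta(x)=e^{i(\theta+\beta x)}\phi\big((1+\epsilon)x-x_0\big)
$$
agrees with $\psi$ up to $o(1)$ in $C^2$ near both $y_l$ and $x_l$. Here $\epsilon$ corrects the lattice position modulo $\ell$, and $\beta$ corrects the phase modulo $2\pi$. The energy $\mathcal E(\zeta)$ is a polynomial in $(\beta,\epsilon)$ with a minimum at the origin. So $\mathcal E(\zeta)-e_0=O(D^{-2})$.

Choose a period $L$ of $|\zeta|$ with $D+2<L=O(D)$. Replace $\zeta$ by $\psi$ on $[y_l,x_l]$, interpolate on the adjacent unit intervals, and repeat with period $L$ up to a phase. Call the result $\psi_l$.

By minimality of $\psi$, this replacement raises the energy per period by at most $o(1)$. Equations (2.6) and (3.3) then give
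$$
\int_0^1dx\int W\,d\nu_x[\psi_l]\le\frac\pi2L\,\big(\mathcal E(\psi_l)-e_0\big)\to0 .
$$
Since $\psi_l\to\psi$ locally, Fatou's lemma gives $\int W\,d\nu_x[\psi]=0$ for almost every $x\in[0,1]$. There is thus no pole at these points, and by Eq. (4.1) none at any $x$. Hence $\psi\in\mathcal G$.

### C. Hyperbolicity

Because $|\phi|$ is nonconstant, the Hamiltonian vector fields of $\mathcal H$ and $J$ are independent on $\mathcal G$. Fix both integrals and take the quotient by phase rotations. Then $\mathcal G$ becomes a closed orbit with a four-dimensional symplectic return map. We show that its fixed point is hyperbolic.

We use the squared-eigenfunction property [20]: if $(u,v)$ solves both equations of the Lax pair, then
$$
(\delta\psi,\delta\bar\psi)=(iu^2,-iv^2)
$$
solves the linearized evolution equation. At $\lambda_i$ we have $\mathcal V=\Omega Y=0$, so these solutions are static.

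Since $\lambda_i$ lies in a gap, Eq. (2.3) has a solution there that decays exponentially at $+\infty$. It can be normalized as $(u_i,\bar u_i)$, so that
$$
\partial_xu_i=i\lambda_iu_i-i\phi\bar u_i .
$$
Thus $iu_1^2$ and $iu_2^2$ are decaying solutions of the linearized Euler–Lagrange equation.

They are independent over $\mathbb R$. Otherwise $u_2$ would be a real multiple of either $u_1$ or $iu_1$. The first case gives $\lambda_1=\lambda_2$. The second gives $(\lambda_1-\lambda_2)u_1=2\phi\bar u_1$, which makes $|\phi|$ constant. Both are impossible.

The return map therefore has two multipliers inside the unit circle. By symplecticity, the other two lie outside.

### D. Conclusion

A hyperbolic fixed point continues under small changes of the map. The continuation is the only orbit that remains in a fixed small neighborhood for all positive and negative iterates. Apply this on the level set (6.1). For $g$ near $g^*$, it gives exactly one solution $\phi_g$, up to translation and phase, that stays near $\mathcal G$.

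Every minimal configuration stays in this neighborhood once $g$ is close enough to $g^*$. If not, translates of counterexamples would converge to a minimal configuration at $g^*$ outside $\mathcal G$, contrary to Sec. VI B. Minimal configurations exist, so they are exactly the symmetry images of $\phi_g$.

Finally, let $c_2=g_4=g_7=0$. Then $P$ is even, so $\Sigma$ is symmetric and $\phi$ can be chosen real (Appendix B). Real fields form an invariant subspace on which $J=0$. Continuing the closed orbit within this subspace gives a real periodic solution satisfying Eq. (6.1). By uniqueness, it is $\phi_g$. ∎

## VII. Summary and perspective

The ground states of the entire defocusing NLS hierarchy, including its vector and matrix versions, are determined by the polynomial conditions (2.5). The differential order bounds the number of gaps, and every finite-gap spectrum occurs. In the scalar fourth-order case, the crystalline ground state does not require the special coefficients imposed by integrability.

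The results concern classical fields in one dimension. The distance in Theorem 1(d) is spatially averaged, and the neighborhood in Theorem 3 is not quantified. We have not determined whether the quasicrystals of Theorem 2 survive non-integrable perturbations or lock to commensurate periods.

## Appendix A: Existence of an admissible pair

Let $\Lambda=|\partial_t|$ and $P=P_+-P_-$ with $P_\pm\ge0$. Over real $W\in L^1(\mathbb R)$, minimize
$$
\mathcal J(W)=\tfrac12\|W\|_{\dot H^{1/2}}^2+\int P_+|W|-\int P_-W,
$$
where
$$
\|W\|_{\dot H^{1/2}}^2=\frac1{2\pi}\iint\frac{|W(t)-W(t')|^2}{|t-t'|^2}\,dt\,dt'.
$$

**Existence of a minimizer.** The function $P_-$ has compact support. Choose a unit interval on which $P\ge1+2\int P_-$, and compare $W$ with its values there. This gives
$$
\int P_-|W|\le C\|W\|_{\dot H^{1/2}}+\tfrac12\int P_+|W| .
$$
So $\mathcal J$ is coercive. Local compactness and Fatou's lemma give a minimizer. Since $\mathcal J(|W|)\le\mathcal J(W)$, we may take $W\ge0$.

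**Regularity.** Put $T=\Lambda W+P$. Varying $W$ by a test function $\varphi$ gives
$$
\int T\varphi\ge-\int_{\{W=0\}}P_+(|\varphi|-\varphi).
$$
Using both signs of $\varphi$, we see that $T$ is a function with
$$
0\le T\le2P_+\mathbf 1_{\{W=0\}} .
$$
Thus $\Lambda W$ is locally bounded. We have $W\in L^1\cap\dot H^{1/2}\subset L^2$, and the commutator of $\Lambda$ with a smooth cutoff is bounded on $L^2$. Hence $W\in H^1_{\rm loc}$.

**Algebraic form.** Define $\Omega=P-\Phi'$, with $\Phi$ as in Sec. III C. Locally, $\Omega$ belongs to the Hardy class $H^2$, with boundary value $T-iW'$.

We have $T=0$ where $W>0$, and $W'=0$ almost everywhere on $\{W=0\}$. So $\Omega^2$ is locally of Hardy class $H^1$ with real boundary values. It extends by reflection to an entire function satisfying
$$
|\Omega^2|\le C\big(1+|\lambda|^{4n}+|\operatorname{Im}\lambda|^{-4}\big).
$$
On the circle $|\lambda|=\varrho$ we have $|\lambda^2-\varrho^2|=2\varrho|\operatorname{Im}\lambda|$. The maximum principle for $(\lambda^2-\varrho^2)^4\Omega^2$ then gives polynomial growth. Hence $\Omega^2$ is a real polynomial of degree $4n$.

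Its nonreal zeros have even order. Therefore $\Omega=Q\sqrt R$, where $R$ has only simple real zeros.

On $\Sigma$, $\Omega=T\ge0$ with only finitely many zeros. This forces $W=0$ on $\Sigma$. Then $W$ has compact support, so $\Omega-P\to0$. All conditions (2.5) hold.

Since $W$ vanishes at both ends of each gap, $Q$ has a zero in each gap. Thus $N\le\deg Q=2n-N$, which gives $N\le n$.

## Appendix B: Evaluation of the fourth-order model

Here $P=16c_5\lambda^4+4c_3\lambda^2-\mu$. By Theorem 1, it is enough to exhibit an admissible pair for each density.

**One gap.** Take
$$
R=\lambda^2-\bar\rho,\qquad Q=16c_5\lambda(\lambda^2-\sigma),\qquad \sigma=-\frac{c_3}{4c_5}-\frac{\bar\rho}2 .
$$
Then $\Omega-P\to0$ for $\mu=2c_3\bar\rho+6c_5\bar\rho^2$. With $y=\bar\rho-t^2$,
$$
W=16c_5\,y^{3/2}\Big(\frac{\bar\rho-\sigma}3-\frac y5\Big).
$$
The pair is admissible exactly when $\sigma\le2\bar\rho/5$, that is, when $\bar\rho\ge5|c_3|/(18c_5)$. Equation (4.1) gives $\psi_x=0$ and $\psi\psi^\dagger=\bar\rho$.

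**Two gaps.** For $0<m<1$, put $a=(1+m)\alpha^2$ and $b=m\alpha^4$, and take
$$
R=\lambda^4-\frac a2\lambda^2+\frac{a^2-4b}{16},\qquad Q=16c_5\lambda^2+4(c_5a+c_3).
$$
The gaps are $\frac\alpha2(1-\sqrt m)<|\lambda|<\frac\alpha2(1+\sqrt m)$. Expansion at infinity gives $\mu=c_3a+c_5(a^2+2b)$. Equation (5.1) becomes
$$
c_5\alpha^2\,[1+m+4\Theta(m)]=|c_3|,\qquad \Theta(m)=\frac{\int t^2\sqrt{|R|}\,dt}{\alpha^2\int\sqrt{|R|}\,dt},
$$
where the integrals run over one gap. By Sec. V, the pair is admissible.

The function $\Theta$ is continuous, with limits $1/4$ at $m=0$ and $2/5$ at $m=1$. The density of the field (2.7) is $\alpha^2[1-E(m)/K(m)]$, where $E$ and $K$ are the complete elliptic integrals. It therefore takes every value in $(0,5|c_3|/(18c_5))$.

To identify $\mathcal G$ for $p=q$, compare powers of $\lambda$ in Eq. (4.1). This gives
$$
A=\begin{pmatrix}\lambda^2+\frac12\psi\psi^\dagger-\frac a4&\lambda\psi-\frac i2\psi_x\\[2pt] \lambda\psi^\dagger+\frac i2\psi_x^\dagger&\lambda^2+\frac12\psi^\dagger\psi-\frac a4\end{pmatrix}
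$$
and
$$
\psi_{xx}=2\psi\psi^\dagger\psi-a\psi,\qquad \psi_x\psi_x^\dagger=(\psi\psi^\dagger)^2-a\psi\psi^\dagger+b .
$$
It also shows that $\psi\psi_x^\dagger$ and $\psi^\dagger\psi_x$ are Hermitian.

By the Eckart–Young theorem [21], these two Hermiticity conditions allow $\psi(0)$ and $\psi_x(0)$ to be made real and diagonal by one pair of unitary matrices. The differential equation preserves this form. Each diagonal entry is then a bounded solution of $\phi_x^2=\phi^4-a\phi^2+b$ and $\phi_{xx}=2\phi^3-a\phi$, so it is a translate of $\sqrt m\,\alpha\operatorname{sn}(\alpha x|m)$.

Conversely, the scalar $\mathcal G$ is nonempty, and membership is preserved by translations, direct sums and constant unitary factors. This proves Eq. (2.7).

## Appendix C: Uniform bound for stationary solutions

Let $g$ be near $g^*$, and let $\chi$ be a fixed smooth cutoff with $0\le\chi\le1$. Test the Euler–Lagrange equation with $\chi^6\psi$. Since $g_1,g_2,g_3>0$,
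$$
\begin{aligned}
\mathcal N&:=\int\chi^6\big(|\psi_{xx}|^2+\rho|\psi_x|^2+\rho^3\big)\\
&\le C\int\Big[\chi^5|\psi_{xx}||\psi_x|+\chi^4|\psi_{xx}||\psi|+\chi^5|\psi|^3|\psi_x|+\chi^4\big(|\psi_x|^2+\rho^2+\rho\big)\Big].
\end{aligned}
$$
Integration by parts gives
$$
\int\chi^4|\psi_x|^2\le C\int\big(\chi^4|\psi||\psi_{xx}|+\chi^2\rho\big).
$$
By Young's inequality, for any $\varepsilon>0$,
$$
\mathcal N\le\varepsilon\mathcal N+C_\varepsilon\int(\chi^4\rho^2+\chi^2\rho)\le2\varepsilon\mathcal N+C_\varepsilon' .
$$
Translating $\chi$ gives a uniform local $H^2$ bound, so $\psi$ and $\psi_x$ are bounded. The equation expresses $\psi_{xxxx}$ as a polynomial in $\psi$, $\psi_x$, $\psi_{xx}$ and their conjugates that is affine in the second derivatives. It therefore bounds all higher derivatives. The same inequalities without a cutoff give coercivity on a ring.
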